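\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title{Tableau containment for tuples and for large tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose uniformly a $k$-tuple of standard Young tableaux of size $n$ with a common shape. Kim conjectured that their subtableaux of fixed size become independent and Plancherel distributed. We prove this, in total variation, for subtableaux of any size $m=o(n/\log n)$, and we show that it fails unless $m=o(n)$. For $k=1$, the case of McKay, Morse and Wilf, and for $k=2$, the exact range is $m=o(n)$. We also extend Kim's $q$-analog to all $k$ and to complex parameters lying all inside or all outside the unit circle. For every $k\ge3$, the limit can fail to exist when the parameters lie on both sides of the circle.
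\end{abstract}

\maketitle

\section{Introduction}

McKay, Morse and Wilf \cite{MMW} determined the limiting distribution of the first few entries of a large random standard Young tableau. Kim \cite{Kim} refined their theorem by the major index, did the same for pairs of tableaux, and asked what happens for $k$-tuples. We answer this question, and we allow the contained tableaux to be almost as large as the tableaux containing them. We begin with the notation, which follows \cite{Kim}.

Let $\T_n$ be the set of standard Young tableaux (SYTs) of size $n$. For $T\in\T_n$, the entries at most $a$ form an SYT $T_{\le a}$. The other entries, each lowered by $a$, form a skew SYT $T_{>a}$. We say that $T$ \emph{contains} $A\in\T_a$ if $T_{\le a}=A$. The \emph{major index} $\maj(T)$ is the sum of those $i$ for which $i+1$ lies in a lower row than $i$. Put $f^{\lambda/\alpha}(q)=\sum q^{\maj(T)}$, summed over the SYTs of shape $\lambda/\alpha$, and $f^{\lambda/\alpha}=f^{\lambda/\alpha}(1)$. The \emph{Plancherel measure} on $\T_a$ gives probability $f^\alpha/a!$ to each SYT of shape $\alpha$. A prime denotes transposition.

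Let $\T_n^{(k)}$ be the set of $k$-tuples of SYTs of size $n$ having a common shape. Throughout, $\bA=(A_1,\dots,A_k)$ is a tuple of SYTs, $A_i$ has shape $\alpha_i\vdash a_i$, and $\T_n(\bA)$ is the set of $(T_1,\dots,T_k)\in\T_n^{(k)}$ such that each $T_i$ contains $A_i$. Kim \cite[Conjecture 6.1]{Kim} conjectured that
\begin{equation}\label{eq:conj}
\lim_{n\to\infty}\frac{|\T_n(\bA)|}{|\T_n^{(k)}|}=\prod_{i=1}^k\frac{f^{\alpha_i}}{a_i!}.
\end{equation}
The case $k=1$ is the theorem of \cite{MMW}; see also \cite{Jaggard,Stanley03}. The case $k=2$ is proved in \cite{Kim}.

To let the $A_i$ grow with $n$, we use the total variation distance
\[
\Delta_k(n,m)=\frac12\sum_{A_1,\dots,A_k\in\T_m}
\left|\frac{|\T_n(\bA)|}{|\T_n^{(k)}|}-\prod_{i=1}^k\frac{f^{\alpha_i}}{m!}\right|.
\]

\begin{thm}\label{thm:main1}
Fix $k\ge1$, and let $m=m(n)\le n$.
\begin{enumerate}
\item[(a)] If $m=o(n/\log n)$, then $\Delta_k(n,m)\to0$. In particular, \eqref{eq:conj} holds.
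\item[(b)] If $\Delta_k(n,m)\to0$, then $m=o(n)$.
\item[(c)] If $k\le2$, then $\Delta_k(n,m)=O(m/n)$. Hence $\Delta_k(n,m)\to0$ if and only if $m=o(n)$.
\end{enumerate}
\end{thm}

For $k\ge3$ a factor $\log n$ separates (a) from (b), and we have not been able to remove it.

The closest earlier results concern one given shape $\lambda\vdash n$ with $O(\sqrt n)$ rows and columns. For fixed $\alpha\vdash m$, Kerov and Stanley showed that $f^{\lambda/\alpha}/f^\lambda\to f^\alpha/m!$; see \cite{Stanley03} and the history in \cite{DF}. Together with a simple bound on the first row and column, this already yields \eqref{eq:conj}. So the substance of Theorem~\ref{thm:main1} is the range of $m$. Pittel and Romik \cite{PR} treated growing $m$ for square shapes. Dousse and F\'eray \cite{DF} obtained the same asymptotics for $m=o(n^{1/3})$ and $\alpha$ with $O(\sqrt m)$ rows and columns. The character bound of F\'eray and \'Sniady \cite{FS}, inserted in \eqref{eq:D} below, reaches $m=o(\sqrt n)$. To go further we need a rigidity estimate for random shapes with weight $(f^\lambda)^k$. As Aggarwal and Elboim \cite{AE} point out, the determinantal structure and the loop equations used for other discrete log gases are not available for these weights.

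We now turn to the major index. For $\bq=(q_1,\dots,q_k)$, define
\[
P_n(\bA;\bq)=\frac{\displaystyle\sum_{(T_1,\dots,T_k)\in\T_n(\bA)}\ \prod_{i=1}^k q_i^{\maj((T_i)_{>a_i})}}
{\displaystyle\sum_{(T_1,\dots,T_k)\in\T_n^{(k)}}\ \prod_{i=1}^k q_i^{\maj((T_i)_{>a_i})}}.
\]
Theorems 1.3 and 1.6 of \cite{Kim} concern the limit of $P_n$ for $k\le2$ and positive parameters. Problems 6.1 and 6.2 there ask for general $k$ and for negative or complex parameters. Write $\nu\prec\alpha$ if $\alpha/\nu$ is a horizontal strip. For $|q|<1$, put
\[
g_{\mu,\alpha}(q)=\sum_{\nu\prec\alpha}s_{\mu/\nu}(q,q^2,q^3,\dots),\qquad
G_{\mu,a}(q)=\sum_{\beta\vdash a}f^\beta g_{\mu,\beta}(q),
\]
where $s_{\mu/\nu}$ is the skew Schur function.

\begin{thm}\label{thm:main2}
Let $k\ge1$, and let $q_1,\dots,q_k$ be complex numbers with $|q_i|<1$. Then
\[
\lim_{n\to\infty}P_n(\bA;\bq)=
\frac{\sum_\mu\prod_{i=1}^k g_{\mu,\alpha_i}(q_i)}{\sum_\mu\prod_{i=1}^k G_{\mu,a_i}(q_i)}
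\]
whenever the denominator is nonzero, as it is for positive $q_i$. Both series run over all partitions and converge absolutely. If $|q_i|>1$ for all $i$, the same holds with $\alpha_i'$ and $q_i^{-1}$ in place of $\alpha_i$ and $q_i$ on the right.
\end{thm}

Thus, with a single parameter, the limit exists for every $q>0$. The next theorem shows that it is a $q$-analog of \eqref{eq:conj}.

\begin{thm}\label{thm:main3}
For real $q$, we have
\[
\lim_{q\to1}\lim_{n\to\infty}P_n(\bA;q,\dots,q)=\prod_{i=1}^k\frac{f^{\alpha_i}}{a_i!}.
\]
\end{thm}

For $k\le2$ the limit exists for all positive parameters, although the formula in \cite{Kim} must be corrected when $q_1<1<q_2$ or $q_2<1<q_1$; see Proposition~\ref{prop:mixed}. For no larger $k$ does it always exist.

\begin{thm}\label{thm:main4}
Let $k\ge3$, let $A_1$ be the SYT of shape $(2)$, and let $A_2,\dots,A_k$ be empty. Let $q_1=q_2=q$ and $q_3=\dots=q_k=q^{-2/(k-2)}$. If $q>0$ is small enough, then $P_n(\bA;\bq)$ does not converge.
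\end{thm}

Section~\ref{s:large} derives Theorem~\ref{thm:main1} from a lemma on the characters of a random shape. Section~\ref{s:q} contains the proofs of Theorems~\ref{thm:main2} and \ref{thm:main3}, and Section~\ref{s:mixed} that of Theorem~\ref{thm:main4}. The lemma is proved in Section~\ref{s:pf}. Section~\ref{s:further} lists what remains open.

\section{Containment of large tableaux}\label{s:large}

Let $\chi^\lambda$ be the irreducible character of $\Sym_n$ indexed by $\lambda$, divided by $f^\lambda$. Write $(n)_s=n(n-1)\cdots(n-s+1)$, and let $p(n)$ be the number of partitions of $n$. Let $\rho\vdash s$ have no part equal to $1$. There are $(n)_s/z_\rho$ permutations in $\Sym_n$ whose nontrivial cycles have lengths $\rho$. Let $\chi^\lambda_\rho$ be the value of $\chi^\lambda$ on them, and put $\Ch_\rho(\lambda)=(n)_s\chi^\lambda_\rho$, with $\Ch_\rho(\lambda)=0$ if $s>n$. If $\lambda$ has the Plancherel distribution $(f^\lambda)^2/n!$, then orthogonality gives
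\begin{equation}\label{eq:orth}
\E\,(\chi^\lambda_\rho)^2=z_\rho/(n)_s .
\end{equation}

Let $T$ be a uniform SYT of shape $\lambda\vdash n$. By the branching rule (see \cite{Stanley03,DF}), the density of $T_{\le m}$ with respect to the Plancherel measure, at a tableau of shape $\alpha$, is
\begin{equation}\label{eq:density}
\frac{f^{\lambda/\alpha}/f^\lambda}{f^\alpha/m!}=\sum_{\pi\in\Sym_m}\chi^\lambda(\pi)\chi^\alpha(\pi).
\end{equation}
By orthogonality, the squared $L^2$ distance from this density to $1$ is
\begin{equation}\label{eq:D}
D_m(\lambda)=\sum_{e\ne\pi\in\Sym_m}\chi^\lambda(\pi)^2=\sum_{s=2}^m\frac{(m)_s}{(n)_s}W_s,
\qquad W_s=\sum_{\rho\vdash s}\frac{\Ch_\rho(\lambda)^2}{z_\rho\,(n)_s},
\end{equation}
where $\rho$ has no part $1$. Note that $\sum_sW_s<n!/(f^\lambda)^2$.

The shape of a uniform element of $\T_n^{(k)}$ has the distribution $M_{n,k}(\lambda)$ proportional to $(f^\lambda)^k$. Given the shape, the $k$ tableaux are independent and uniform. Hence
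\begin{equation}\label{eq:TV}
\Delta_k(n,m)\le\sum_{\lambda\vdash n}M_{n,k}(\lambda)\min\bigl\{1,k\sqrt{D_m(\lambda)}\bigr\}.
\end{equation}

Put $N=\lceil50\sqrt n\,\rceil$. Call $\lambda\vdash n$ \emph{heavy} if $(f^\lambda)^2\ge n!\,e^{-8\sqrt n}$. A heavy partition has at most $6\sqrt n$ rows and columns. Indeed, if $\lambda_1=\ell>6\sqrt n$, then Schensted's theorem and a count of increasing subsequences give
\[
\frac{(f^\lambda)^2}{n!}\le\binom n\ell\frac1{\ell!}\le\Bigl(\frac{e^2n}{\ell^2}\Bigr)^\ell<e^{-9\sqrt n}.
\]

The next proposition reduces the problem to single cycles. The comparison of characters with Gaussian matrices is due to F\'eray and \'Sniady \cite[Section 3]{FS}. We apply it to centered moments.

\begin{prop}\label{prop:crit}
For every $K\ge1$ there is a constant $C$ with the following property. Let $\lambda\vdash n$ be heavy, let $L\ge1$, and suppose that $|\Ch_j(\lambda)|\le L(KN)^j$ for $2\le j\le N$. Then $D_m(\lambda)\le(CLm/n)^2$ whenever $CLm/n\le1$.
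\end{prop}

\begin{proof}
Below, $C$ depends only on $K$ and may change from line to line. Let $\pi\in\Sym_s$ have cycle type $\rho=(\rho_1,\dots,\rho_\ell)$, where $s\le\min(m,N)$ and all $\rho_i\ge2$. By \cite[Theorem 2]{FS},
\[
\Ch_\rho(\lambda)=\sum_{\sigma_1\sigma_2=\pi}\operatorname{sgn}(\sigma_1)\,N^\lambda(\sigma_1,\sigma_2).
\]
Here $N^\lambda(\sigma_1,\sigma_2)$ counts the ways of assigning a column to each cycle of $\sigma_1$ and a row to each cycle of $\sigma_2$ so that any two intersecting cycles determine a cell of $\lambda$. Thus $0\le N^\lambda(\sigma_1,\sigma_2)\le N^{c(\sigma_1)+c(\sigma_2)}$, where $c$ counts cycles.

Each summand is multiplicative over the orbits of the group $\langle\sigma_1,\sigma_2\rangle$. Sorting the factorizations by the set $I$ of cycles of $\pi$ that are whole orbits, we get
\begin{equation}\label{eq:split}
|\Ch_\rho(\lambda)|\le\sum_{I\subset[\ell]}E_{[\ell]\setminus I}\prod_{i\in I}|\Ch_{\rho_i}(\lambda)|.
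\end{equation}
Here $E_J$ is the sum of $N^{c(\sigma_1)+c(\sigma_2)}$ over those factorizations of the product of the cycles in $J$ in which no orbit is a single cycle.

Let $G$ be an $N\times N$ matrix of independent standard complex Gaussians, and let $Y_i=\operatorname{Tr}(GG^*)^{\rho_i}$. By Wick's formula \cite[Section 3]{FS}, $\E\prod_{i\in J}Y_i$ is the same sum taken over all factorizations. The same sorting gives
\[
\E\prod_{i\in J}Y_i=\sum_{I\subset J}E_{J\setminus I}\prod_{i\in I}\E Y_i.
\]
By induction on $|J|$, it follows that $E_J=\E\prod_{i\in J}(Y_i-\E Y_i)$.

We use two standard Gaussian estimates, valid for $r\ge1$. The first is $\|Y-\E Y\|_r\le C\sqrt r\,\|\nabla Y\|_r$ for smooth $Y$; see \cite[Chapter 2]{Pisier}. The second says that the operator norm $\|G\|$ has $L^r$ norm at most $C(\sqrt N+\sqrt r)$; see \cite[Theorem 4.4.5]{Ver}. Since $|\nabla Y_i|\le C\rho_i\sqrt N\,\|G\|^{2\rho_i-1}$ and $s\le N$, they give
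\[
\|Y_i-\E Y_i\|_{s/\rho_i}\le\sqrt s\,(CN)^{\rho_i}.
\]
By H\"older's inequality, $E_J\le\prod_{i\in J}\sqrt s\,(CN)^{\rho_i}$. Now \eqref{eq:split} yields
\[
|\Ch_\rho(\lambda)|\le(CN)^s(L\sqrt s)^\ell.
\]

We have $\ell\le s/2$, $(n)_s\ge(n/e)^s$ and $\sum_{\rho\vdash s}s^{\ell(\rho)}/z_\rho=\binom{2s-1}s\le4^s$. Hence $W_s\le(CL)^s$ for $s\le\min(m,N)$. For larger $s$ we use $\sum_sW_s\le e^{8\sqrt n}\le e^N$. By \eqref{eq:D},
\[
D_m(\lambda)\le\sum_{s=2}^N(CLm/n)^s+(em/n)^N,
\]
and the proposition follows after enlarging $C$.
\end{proof}

The following rigidity estimate is proved in Section~\ref{s:pf}.

\begin{lem}\label{lem:key}
Let $k\ge2$ and $\varepsilon>0$. There is a constant $C$ such that, for large $n$, the following event has $M_{n,k}$-probability at least $1-\varepsilon$: the partition $\lambda$ is heavy, and
\[
|\Ch_j(\lambda)|\le C(25N)^j\log n\qquad(2\le j\le N).
\]
\end{lem}

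\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We start with (c). If $k=2$, then \eqref{eq:orth} and \eqref{eq:D} give
\begin{equation}\label{eq:small}
\E D_m(\lambda)\le\sum_{s\ge2}p(s)(m/n)^s,
\end{equation}
and we apply \eqref{eq:TV}.

Let $k=1$, and put $t_n=|\T_n|$. Averaging \eqref{eq:density} replaces $\chi^\lambda(\pi)$ by $t_n^{-1}\sum_\lambda f^\lambda\chi^\lambda(\pi)$. By the Frobenius--Schur theorem, this is $t_n^{-1}$ times the number of square roots of $\pi$ in $\Sym_n$. Thus
\begin{equation}\label{eq:roots}
\E\chi^\lambda_\rho=r_\rho\,t_{n-s}/t_n,
\end{equation}
where $r_\rho$ is the number of square roots in $\Sym_s$ of a permutation of type $\rho$. The same theorem and orthogonality give $\sum_{\rho\vdash s}r_\rho^2/z_\rho\le p(s)$. Induction on $t_n=t_{n-1}+(n-1)t_{n-2}$ gives $\sqrt n\le t_n/t_{n-1}\le\sqrt n+1$, so $(t_{n-s}/t_n)^2\le1/(n)_s$. Therefore the squared $L^2$ distance from the averaged density to $1$ is also at most the right side of \eqref{eq:small}. This proves the bound in (c).

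For (a) we may now assume $k\ge2$. Lemma~\ref{lem:key}, Proposition~\ref{prop:crit} and \eqref{eq:TV} give
\[
\Delta_k(n,m)\le\varepsilon+O_{k,\varepsilon}\Bigl(\frac{m\log n}n\Bigr)
\]
for every $\varepsilon>0$. Taking $m=\max a_i$ and restricting the tableaux gives \eqref{eq:conj}.

For (b), suppose that $\Delta_k(n,m)\to0$ and $m/n\to\tau>0$ along a subsequence. Since $\Delta_k(n,m)$ increases with $m$, we may assume $\tau<1$. For a tableau of shape $\alpha\vdash m$, let $X=\binom m2^{1/2}\chi^\alpha_{(2)}$. The sum of all transpositions acts on the corresponding representation as $\binom m2^{1/2}X$. Under the Plancherel measure, $\E X=0$ and $\E X^2=1$. Also $\E X^6=O(1)$, because six transpositions with product $e$ involve at most six points.

Squaring the sum of all transpositions, we find for $T_{\le m}$, with $T$ uniform of shape $\lambda$, that
\begin{equation}\label{eq:mom}
\begin{gathered}
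\E(X\mid\lambda)=\tbinom m2^{1/2}\chi^\lambda_{(2)},\\
\tbinom m2\E(X^2\mid\lambda)=\tbinom m2+(m)_3\chi^\lambda_{(3)}+\tfrac14(m)_4\chi^\lambda_{(2,2)}.
\end{gathered}
\end{equation}

If $k=1$, then \eqref{eq:roots} with $r_{(3)}=1$ and $r_{(2,2)}=2$ gives $\E X^2\to1+\tau^2$. (Such enlarged fluctuations were studied by M\'eliot \cite{Mel}.) On the other hand, the density of $T_{\le m}$ is bounded in $L^2$ by the proof of (c), and it tends to $1$ in $L^1$. So it tends to $1$ in $L^{3/2}$, and H\"older's inequality gives $\E X^2\to1$. This is a contradiction.

Let $k\ge2$. Put $v_m=\binom m2\operatorname{Var}(X\mid\lambda)$ and $\kappa=(m)_4/(n)_4$. Clearly $v_n=0$. In $v_m-\kappa v_n$ the terms with $\chi^\lambda_{(2,2)}$ cancel, and the coefficient of $(\chi^\lambda_{(2)})^2$ is $\kappa\binom n2^2-\binom m2^2\le0$. Hence
\[
v_m\le\tbinom m2-\kappa\tbinom n2+|\Ch_3(\lambda)|.
\]
By Lemma~\ref{lem:key}, $\operatorname{Var}(X\mid\lambda)\le1-\tau^2+o(1)$ with probability tending to $1$. Let $X_1,X_2$ be the values of $X$ at $(T_1)_{\le m}$ and $(T_2)_{\le m}$. They are independent and identically distributed given $\lambda$. So for each fixed $B$,
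\[
\limsup\E\min\{(X_1-X_2)^2,B\}\le2(1-\tau^2).
\]
For independent Plancherel tableaux this expectation is at least $2-O(1/B)$. For large $B$, this contradicts $\Delta_k(n,m)\to0$.
\end{proof}

\section{The $q$-analog}\label{s:q}

Write $(q;q)_r=\prod_{i=1}^r(1-q^i)$ and $s_{\lambda/\alpha}[q]=s_{\lambda/\alpha}(1,q,q^2,\dots)$. For $|\lambda/\alpha|=r$ we have
\begin{equation}\label{eq:spec}
f^{\lambda/\alpha}(q)=(q;q)_r\,s_{\lambda/\alpha}[q]\quad(|q|<1),\qquad
f^{\lambda/\alpha}(q)=q^{\binom r2}f^{\lambda'/\alpha'}(q^{-1}).
\end{equation}
The first identity is \cite[Proposition 7.19.11]{EC2}. The second holds because transposition complements the descent set. The numerator of $P_n(\bA;\bq)$ is
\[
S_n(\alpha_1,\dots,\alpha_k)=\sum_{\lambda\vdash n}\prod_{i=1}^kf^{\lambda/\alpha_i}(q_i),
\]
and the denominator is $\sum_{\beta_i\vdash a_i}f^{\beta_1}\cdots f^{\beta_k}S_n(\beta_1,\dots,\beta_k)$.

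\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $|q|<1$ and $x=(q,q^2,\dots)$. Write $\lambda=(R,\mu)$, where $R=n-|\mu|$ is the first part. Then $\eta\prec\lambda$ if and only if $\mu\prec\eta$ and $\eta_1\le R$. Therefore
\[
s_{\lambda/\alpha}[q]=\sum_{\eta\succ\mu,\ \eta_1\le R}s_{\eta/\alpha}(x).
\]
As $R\to\infty$, the skew Cauchy identity \cite[I.5, Example 26]{Mac} shows that this tends to
\[
\sum_\eta s_{\eta/\mu}(1)s_{\eta/\alpha}(x)
=\frac1{(q;q)_\infty}\sum_\nu s_{\alpha/\nu}(1)s_{\mu/\nu}(x)
=\frac{g_{\mu,\alpha}(q)}{(q;q)_\infty}.
\]
So $f^{\lambda/\alpha}(q)\to g_{\mu,\alpha}(q)$ for fixed $\mu$. For all $n$ we also have
\[
|f^{\lambda/\alpha}(q)|\le f^{\lambda/\alpha}(|q|)\le g_{\mu,\alpha}(|q|)/(|q|;|q|)_\infty.
\]
The right side is summable over $\mu$, because \cite[I.5, Example 27]{Mac}
\[
\sum_\mu s_{\mu/\nu}(x)=\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}\sum_\eta s_{\nu/\eta}(x).
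\]
By dominated convergence,
\begin{equation}\label{eq:Slim}
S_n(\alpha_1,\dots,\alpha_k)\longrightarrow\sum_\mu\prod_{i=1}^kg_{\mu,\alpha_i}(q_i).
\end{equation}
This proves the first assertion. The last one follows from the second identity in \eqref{eq:spec}.
\end{proof}

We can now answer \cite[Problem 6.2]{Kim}. As in that paper, let $t_n(q)=\sum_{\lambda\vdash n}f^\lambda(q)$, $A_n(p,q)=\sum_{\lambda\vdash n}f^\lambda(p)f^\lambda(q)$ and $[n]_q!=(q;q)_n/(1-q)^n$. Let $\bar q=q$ if $|q|<1$, and $\bar q=q^{-1}$ if $|q|>1$.

\begin{cor}
Let $p,q$ be complex numbers, both inside or both outside the unit circle. Then the ratios of consecutive terms of the sequences $t_n(q)/[n]_q!$ and $A_n(p,q)/([n]_p![n]_q!)$ tend to $1-\bar q$ and $(1-\bar p)(1-\bar q)$, respectively.
\end{cor}

\begin{proof}
By \eqref{eq:spec} we may assume $|p|,|q|<1$. By \eqref{eq:Slim},
\[
t_n(q)\to\prod_{i\ge1}(1-q^i)^{-1}\prod_{1\le i<j}(1-q^{i+j})^{-1},\qquad
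A_n(p,q)\to\prod_{i,j\ge1}(1-p^iq^j)^{-1}.
\]
Both limits are nonzero, and $[n+1]_q!/[n]_q!\to(1-q)^{-1}$.
\end{proof}

For the next two proofs we need the $q$-analog of Naruse's hook formula due to Morales, Pak and Panova \cite[Theorem 1.4 and Proposition 3.6]{MPP}. Let $0<q<1$. Put
\[
b_{i,j}=\max\{0,\ q^{i-\lambda'_j}-q^{\lambda_i-j+1}\}.
\]
This equals $q^{i-\lambda_j'}(1-q^{h(i,j)})$ on $\lambda$, where $h$ is the hook length, and it vanishes outside $\lambda$. It is weakly decreasing in $i$ and in $j$. Their formula says that
\begin{equation}\label{eq:MPP}
\frac{s_{\lambda/\alpha}[q]}{s_\lambda[q]}=\sum_Y\prod_{(i,j)\in\alpha}b_{Y(i,j),\,Y(i,j)+j-i},
\end{equation}
where $Y$ runs over the semistandard tableaux of shape $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By transposition it suffices to take $q=e^{-\varepsilon}$ with $\varepsilon\downarrow0$. Let
\[
w(\mu)=g_{\mu,\emptyset}(q)=\prod_{(i,j)\in\mu}\frac{q^i}{1-q^{h(i,j)}},\qquad r_\alpha=\frac{g_{\mu,\alpha}(q)}{w(\mu)}.
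\]
Choose $\mu$ with probability proportional to $w(\mu)^k$. Let $\ell$ be its number of rows and $d$ the side of its Durfee square. We use the bound $(q;q)_\infty^{-1}\le e^{2/\varepsilon}$, and the fact that the hook lengths in one row or column are distinct.

Deleting the first column is injective for given $\ell$, and it divides $w$ by at most $\exp(2/\varepsilon-\varepsilon\ell^2/2)$. Hence
\begin{equation}\label{eq:rows}
\Prob(\ell=l)\le e^{-3l/4}\qquad(l\ge3/\varepsilon).
\end{equation}
Since $\mu$ is covered by $d$ rows and $d$ columns, $w(\mu)\le q^{|\mu|}e^{4d/\varepsilon}$. For the square of side $\lfloor1/(10\varepsilon)\rfloor$, every factor of $w$ is at least $4$. Comparing these weights, we get a constant $c>0$ such that, for small $\varepsilon$,
\begin{equation}\label{eq:durfee}
\Prob(d\le c/\varepsilon)\le e^{-c/\varepsilon^2}.
\end{equation}

Let the first part of $\lambda=(R,\mu)$ tend to infinity in \eqref{eq:MPP}. The left side tends to $r_\alpha$. Put $x_i=b_{i,i}$ and $X=\sum_ix_i$, so that $X\ge x_1=q^{-\ell}\ge1$. Since $b_{i,j}\le q^{i-1}x_1$, we have $r_\alpha\le(q^{-\ell}/(1-q))^a$ for $\alpha\vdash a$. By \eqref{eq:rows} and \eqref{eq:durfee}, the partitions with $\ell>3/\varepsilon$ or $d\le c/\varepsilon$ contribute $o(1)$ to $\E\prod_ir_{\alpha_i}$.

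For all other $\mu$ we have $x_1\le e^3$ and $X\ge\lfloor d/2\rfloor(1-q^{d/2})\to\infty$. The monotonicity of $b_{i,j}$ gives
\[
s_\alpha(x_{a+1},x_{a+2},\dots)\le r_\alpha\le s_\alpha(x_1,\dots,x_1,x_2,x_3,\dots),
\]
with $a+1$ copies of $x_1$ on the right. For both lists of variables, the first power sum is $(1+o(1))X$ and the $j$th is $o(X^j)$ for $j\ge2$. Thus $r_\alpha=(1+o(1))X^af^\alpha/a!$ uniformly. It follows that
\[
\E\prod_ir_{\alpha_i}\sim\E X^{a_1+\dots+a_k}\prod_i\frac{f^{\alpha_i}}{a_i!}.
\]
We finish by using Theorem~\ref{thm:main2} and $\sum_{\beta\vdash a}(f^\beta)^2=a!$.
\end{proof}

\section{Parameters on both sides of $1$}\label{s:mixed}

Put $c_r=A_r(p,q)/([r]_p![r]_q!)$. Lemma 5.1 of \cite{Kim} asserts that $c_r$ is unchanged when only one of $p,q$ is inverted. This fails for $r=2$, since $A_2(p,q)=1+pq$. As a result, the limits in Lemma 2.4 and Theorems 2.6 and 3.6 of \cite{Kim} require that $p$ and $q$ do not lie on opposite sides of $1$. For tableaux, the remaining case is as follows.

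\begin{prop}\label{prop:mixed}
Let $A,B$ have shapes $\alpha\vdash a$ and $\beta\vdash b$, and let $0<p<1<q$. Then
\[
\lim_{n\to\infty}P_n(A,B;p,q)=\frac{f^\beta(p)f^\alpha(q)}{[b]_p!\,[a]_q!}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:spec} and the dual Cauchy identity, $c_r=(1-p)^r(1-q^{-1})^re_r$. Here $e_r$ is the elementary symmetric function of the numbers $p^iq^{-j}$ with $i,j\ge0$. Since $(r+1)e_{r+1}\le e_1e_r$, we get $c_{r+1}/c_r\to0$. The finite identity \cite[Theorem 3.4]{Kim}, which is not affected by the error, reads
\[
\frac{S_n(\alpha,\beta)}{[n-a]_p!\,[n-b]_q!}=\sum_{j=0}^{\min(a,b)}\frac{c_{n-a-b+j}}{[b-j]_p!\,[a-j]_q!}\sum_{\mu\vdash j}f^{\beta/\mu}(p)f^{\alpha/\mu}(q).
\]
Only $j=0$ contributes in the limit. Finally, $\sum_{\alpha\vdash a}f^\alpha f^\alpha(q)=[a]_q!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $r=q^{2/(k-2)}$, and assume $q,r\le1/2$. All constants in this proof, including those implied by $\asymp$, depend only on $k$. For $\alpha\vdash2$, put
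\[
H_\alpha(z)=\sum_\lambda z^{|\lambda|}s_{\lambda/\alpha}[q]\,s_\lambda[q]\,s_{\lambda'}[r]^{k-2}.
\]
By \eqref{eq:spec}, $P_n/(1-P_n)$ is the ratio of the coefficients of $z^n$ in $H_{(2)}$ and $H_{(1,1)}$. These coefficients are positive for $n\ge2$, and both series will be seen to be entire. If $P_n$ converged, then $H_{(2)}(z)/H_{(1,1)}(z)$ would have a limit in $[0,\infty]$ as $z\to+\infty$. We show that it has none.

Let $z=q^{-y}$, where $y$ is a large integer. Take $2\ge\sigma_1\ge\sigma_2\ge0$, and put $\sigma_j=0$ for $j\ge3$. Give the cell $u=(i,j)$ the weight $w_u=q^{2(i+j-2)-y-\sigma_j}$. These weights decrease along rows and columns. Let
\[
Z(\sigma_1,\sigma_2)=\sum_\lambda\eta(\lambda)\prod_{u\in\lambda}w_u,\qquad
\eta(\lambda)=\prod_{u\in\lambda}(1-q^{h(u)})^{-2}(1-r^{h(u)})^{2-k}.
\]
By the hook formula, the term indexed by $\lambda$ is $z^{|\lambda|}s_\lambda[q]^2s_{\lambda'}[r]^{k-2}q^{-\sigma_1\lambda_1'-\sigma_2\lambda_2'}$.

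Adding a cell creates a hook of length $1$ and lengthens distinct hooks in one row and in one column. By telescoping, it multiplies $\prod_u(1-q^{h(u)})^{-1}$ by a factor between $1-q$ and $(1-q)^{-1}$. So it changes $\eta$ by a factor of at most $B=2^k$ in either direction. In particular, $Z\le\prod_u(1+Bw_u)<\infty$.

Choose $\lambda$ with probability proportional to its term in $Z$. We claim that
\begin{equation}\label{eq:peierls}
\bigl|\Prob(u\in\lambda)-\mathbf 1_{w_u>1}\bigr|\le4B\min(w_u,w_u^{-1}).
\end{equation}
If $u\in\lambda$, delete all cells weakly southeast of $u$. They form a translate of a nonempty partition, and $\lambda$ is recovered from this partition and what remains. There are at most $2^j$ partitions of $j$, so $\Prob(u\in\lambda)\le\sum_{j\ge1}(2Bw_u)^j$. If $u\notin\lambda$, add all missing cells weakly northwest of $u$. In the same way, $\Prob(u\notin\lambda)\le\sum_{j\ge1}(2B/w_u)^j$. These two bounds imply \eqref{eq:peierls}.

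Now integrate $d\log Z=\sum_u\Prob(u\in\lambda)\,d\log w_u$ along the segment from $(0,0)$ to $(\sigma_1,\sigma_2)$. For the cells of one column, the quantities $\log w_u$ sweep out intervals with disjoint interiors. By \eqref{eq:peierls}, replacing $\Prob(u\in\lambda)$ by $\mathbf 1_{w_u>1}$ therefore causes a total error of at most $8B\int_{\mathbb R}e^{-|x|}dx$. With $\Psi(x)=\sum_{i\ge0}\max(x-2i,0)$, we obtain
\[
\frac{Z(\sigma_1,\sigma_2)}{Z(0,0)}\asymp q^{\Psi(y)-\Psi(y+\sigma_1)+\Psi(y-2)-\Psi(y-2+\sigma_2)}.
\]
For integers $x\ge0$ we have $\Psi(x+1)-\Psi(x)=\lfloor x/2\rfloor+1$ and $\Psi(x+2)-\Psi(x)=x+2$. Hence $Z(1,1)/Z(2,0)\asymp q^{y+1-2\lfloor y/2\rfloor}$.

By \eqref{eq:MPP},
\[
\frac{s_{\lambda/(2)}[q]}{s_\lambda[q]}\asymp q^{2-\lambda_1'-\lambda_2'},\qquad
\frac{s_{\lambda/(1,1)}[q]}{s_\lambda[q]}\asymp q^{3-2\lambda_1'}
\]
whenever the cell $(2,2)$ lies in $\lambda$, and the upper bounds hold for all $\lambda$. By \eqref{eq:peierls}, that cell lies in $\lambda$ with probability at least $1/2$ when $y$ is large. Thus both series converge, and
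\[
\frac{H_{(2)}(q^{-y})}{H_{(1,1)}(q^{-y})}\asymp\frac{q^2Z(1,1)}{q^3Z(2,0)}\asymp
\begin{cases}1&\text{if $y$ is even,}\\ q&\text{if $y$ is odd.}\end{cases}
\]
For small $q$, this ratio has no limit as $y\to\infty$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{s:pf}

The proof has three steps. A typical $\lambda$ cannot be made much more likely by moving a few of its particles, defined below. This forces an approximate Euler--Lagrange condition on its logarithmic potential. Finally, a Plancherel random partition satisfies the same condition, and any two partitions satisfying it have nearly the same characters on cycles.

Throughout, $n$ is large and $C$ denotes constants depending only on $k$ and $\varepsilon$. Put $F(\lambda)=f^\lambda/|\lambda|!$, and let $d(\lambda)$ be the number of removable cells of $\lambda$. Encode a partition inside the $N\times N$ square by
\[
X(\lambda)=\{\lambda_i+N-i:1\le i\le N\}\subset\Omega=\{0,1,\dots,2N-1\}.
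\]
The elements of $X(\lambda)$ are \emph{particles}, and the other sites of $\Omega$ are \emph{holes}. For $z\in\Omega$, let
\[
U_\lambda(z)=\sum_{x\in X(\lambda)\setminus\{z\}}\log|z-x|-\log z!.
\]
Telescoping shows that
\begin{equation}\label{eq:lip}
|U_\lambda(z+1)-U_\lambda(z)|\le3\log(2N).
\end{equation}
Recall that $F(\lambda)=\prod_{x<x'}(x'-x)/\prod_xx!$, the products being over particles. Suppose that $\mu$ arises from $\lambda$ by moving distinct particles $x_1,\dots,x_s$ to distinct holes $y_1,\dots,y_s$. Then $|\mu|-|\lambda|=\sum y_i-\sum x_i$, and
\begin{equation}\label{eq:move}
\log\frac{F(\mu)}{F(\lambda)}=\sum_iU_\lambda(y_i)-\sum_iU_\lambda(x_i)+O(s^2\log N).
\end{equation}
We call $\mu$ a \emph{$J$-neighbor} of $\lambda$ if $s\le J$ and $\bigl||\mu|-|\lambda|\bigr|\le J$. This relation is symmetric.

\begin{lem}\label{lem:typ}
There is $\delta\in(0,1)$, depending only on $k$ and $\varepsilon$, with the following property. For each fixed $J$ there is $C_J$ such that, with $M_{n,k}$-probability at least $1-\varepsilon$,
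\begin{enumerate}
\item[(i)] $\lambda$ is heavy;
\item[(ii)] $d(\lambda)\ge\delta N$;
\item[(iii)] $F(\mu)\le n^{C_J}F(\lambda)$ for every $J$-neighbor $\mu$ of $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The largest dimension $f_{\max}$ satisfies $f_{\max}^2\ge n!/p(n)$. The event $f^\lambda<f_{\max}/p(n)$ has probability at most $p(n)^{1-k}$, which tends to $0$. Since $p(n)^3\le e^{8\sqrt n}$, (i) holds with probability tending to $1$.

Let $Z_n=\sum_{\lambda\vdash n}F(\lambda)^k$ and $b=3\sqrt n$. Write $\lambda\nearrow\mu$ if $\mu\vdash n+1$ is obtained from $\lambda$ by adding a cell. The branching rules are
\[
\sum_{\mu:\lambda\nearrow\mu}F(\mu)=F(\lambda),\qquad
\sum_{\lambda:\lambda\nearrow\mu}F(\lambda)=(n+1)F(\mu).
\]
These sums have $d(\lambda)+1\le b$ and $d(\mu)\le b$ terms. Apply the power mean inequality to each, and sum over $\lambda$ and $\mu$ respectively. This gives
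\[
bZ_{n+1}\ge Z_n\,\E(d(\lambda)+1)^{1-k},\qquad bZ_n\ge b^{1-k}n^kZ_{n+1}.
\]
Hence $b^{-k}\le Z_{n+1}/Z_n\le(b/n)^k$ and $\E(d(\lambda)+1)^{1-k}\le3^{k+1}n^{(1-k)/2}$. Since $k\ge2$, Markov's inequality shows that (ii) fails with probability at most $\varepsilon/2$ when $\delta$ is small.

A partition in the square has at most $(J+1)N^{2J}$ $J$-neighbors. By symmetry of the relation,
\[
\E\Bigl[\mathbf 1_{\lambda\text{ heavy}}\sum_{\mu}\frac{F(\mu)^k}{F(\lambda)^k}\Bigr]\le(J+1)N^{2J}\sum_{|i|\le J}\frac{Z_{n+i}}{Z_n},
\]
where $\mu$ runs over the $J$-neighbors of $\lambda$. The right side is bounded by a power of $n$, so (iii) follows from Markov's inequality.
\end{proof}

Say that a partition $\lambda$ in the square is \emph{in equilibrium at} $\theta>0$ if there is a real number $\gamma_\lambda$ such that
\[
U_\lambda(z)+z\log\theta-\gamma_\lambda\quad
\begin{cases}\le C\log n&\text{at every hole $z$,}\\ \ge-C\log n&\text{at every particle $z$.}\end{cases}
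\]

\begin{lem}\label{lem:eq}
For a suitable $J$ depending only on $\delta$, every $\lambda\vdash n$ satisfying \textup{(i)--(iii)} is in equilibrium at some $\theta\le15\sqrt n$.
\end{lem}

\begin{proof}
Set
\[
j=\lceil12/\delta\rceil,\qquad r=\lceil20j/\delta\rceil,\qquad K=\lceil8r/\delta\rceil,\qquad J=2rK+\lceil4/\delta\rceil.
\]
Cut $\Omega$ into blocks of $K$ consecutive sites, the last possibly shorter. Let $\mathcal D$ be the union of the blocks containing at least $r$ particles and at least $r$ holes. Removable cells correspond to particles immediately preceded by a hole. A block outside $\mathcal D$ contains at most $r$ such particles. By (ii),
\[
|\mathcal D|\ge\delta N-r(2N/K+1)\ge\delta N/2+1.
\]

Let $u=\min\mathcal D$ and $v=\max\mathcal D$. Choose $\theta$ and $\gamma_\lambda$ so that
\[
V(z)=U_\lambda(z)+z\log\theta-\gamma_\lambda
\]
vanishes at $u$ and $v$. By \eqref{eq:lip}, $|\log\theta|\le C\log n$ and $|V(z+1)-V(z)|\le C\log n$.

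Consider sites $y_1,\dots,y_s,x_1,\dots,x_s$, not necessarily distinct, with $s\le r$. Suppose that they lie in $\mathcal D$, except that $y_1$ may be an arbitrary hole and $x_1$ an arbitrary particle. We claim that
\begin{equation}\label{eq:rel}
\Bigl|\sum y_i-\sum x_i\Bigr|\le\frac4\delta\quad\Longrightarrow\quad\sum V(y_i)-\sum V(x_i)\le C\log n.
\end{equation}
Indeed, shift each $y_i\in\mathcal D$ to a hole of its block and each $x_i\in\mathcal D$ to a particle of its block, keeping all the resulting sites distinct. This changes the sum of the values of $V$ by $O(\log n)$. The new sites define a $J$-neighbor of $\lambda$, so (iii) and \eqref{eq:move} give \eqref{eq:rel}.

Let $M=v-u\ge\delta N/2$, and let $B=\{\pm(z-u):z\in\mathcal D\}\subset\mathbb Z/M\mathbb Z$. This set contains $0$ and has at least $\delta M/4$ elements. So it generates a subgroup of index at most $4/\delta$. Along a shortest path in the Cayley graph of this subgroup, the translates of $B$ by every third vertex are disjoint. Hence every element of the subgroup is a sum of $j$ elements of $B$. Consequently, every integer $y$ with $|y|\le4jN$ can be written as
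\begin{equation}\label{eq:rep}
y=\sum_{i=1}^j\pm(z_i-u)+l(v-u)+l',\qquad z_i\in\mathcal D,
\end{equation}
with integers $|l|\le13j/\delta$ and $|l'|\le4/\delta$.

Take $y=2j(z-u)$ with $z\in\mathcal D$. Then \eqref{eq:rep} is a relation among at most $3j+13j/\delta\le r$ differences of sites of $\mathcal D$. Applying \eqref{eq:rel} in both directions gives
\[
2j|V(z)|\le j\max_{\mathcal D}|V|+C\log n.
\]
Therefore $\max_{\mathcal D}|V|\le C\log n$. Next take $y=z-u$ with $z\in\Omega$ arbitrary. Then \eqref{eq:rel} gives $V(z)\le C\log n$ if $z$ is a hole, and $V(z)\ge-C\log n$ if $z$ is a particle. Thus $\lambda$ is in equilibrium at $\theta$.

To bound $\theta$, add $w=\lceil\sqrt n\,\rceil$ cells to the first row of $\lambda$, and call the result $\mu$. The hook lengths in the first row are distinct. So by telescoping, each added cell divides $F$ by at most the new largest hook length, which is at most $14\sqrt n$. Only one particle has moved, so \eqref{eq:move} and equilibrium give
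\[
-w\log(14\sqrt n)\le\log\frac{F(\mu)}{F(\lambda)}\le-w\log\theta+C\log n.
\]
Hence $\theta\le15\sqrt n$ for large $n$.
\end{proof}

\begin{lem}\label{lem:nu}
For every $0<\theta\le15\sqrt n$ there is a partition $\nu$ in the square that is in equilibrium at $\theta$ and satisfies $|\Ch_j(\nu)|\le(2N)^j$ for all $j\ge2$.
\end{lem}

\begin{proof}
Choose $\nu$ from the Poissonized Plancherel measure $\Prob(\nu)=e^{-\theta^2}\theta^{2|\nu|}F(\nu)^2$. Counting increasing and decreasing subsequences, we see that $\nu$ leaves the square with probability at most $2\theta^{2N}/N!^2=o(1)$.

By \eqref{eq:orth}, $\E\Ch_j(\nu)^2=j\theta^{2j}$. So $|\Ch_j(\nu)|>(4\theta)^j$ for some $j\ge2$ with probability at most $\sum_{j\ge2}j16^{-j}<1/100$. Note that $4\theta\le2N$.

For $\nu$ in the square, sum $\Prob(\mu)/\Prob(\nu)$ over the $N^2$ partitions $\mu$ obtained by moving one particle to a hole. Define this sum to be $0$ for other $\nu$. Its expectation is at most $N^2$, so it exceeds $4N^2$ with probability at most $1/4$.

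Some $\nu$ avoids all three events. For this $\nu$, \eqref{eq:move} gives
\[
U_\nu(y)+y\log\theta\le U_\nu(x)+x\log\theta+C\log n
\]
for every hole $y$ and every particle $x$. Take $\gamma_\nu$ to be the minimum of $U_\nu(x)+x\log\theta$ over the particles.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\lambda$ satisfy (i)--(iii), and take $\theta$ and $\nu$ from Lemmas~\ref{lem:eq} and \ref{lem:nu}. Put
\[
\phi_\lambda(z)=\prod_{x\in X(\lambda)}(z-x),\qquad Q(z)=\phi_\lambda(z)/\phi_\nu(z).
\]
Then $Q(\infty)=1$. Each pole $x$ of $Q$ is simple, and it is a hole of $\lambda$ and a particle of $\nu$. The residue there has modulus
\[
\exp\bigl(U_\lambda(x)-U_\nu(x)\bigr)\le n^Ce^{\gamma_\lambda-\gamma_\nu}.
\]
If $\gamma_\lambda\le\gamma_\nu$, the partial fraction expansion gives $|Q(z)|\le n^C$ for $|z|\ge3N$. Otherwise the same argument applies to $1/Q$.

The function $\log Q$ is holomorphic for $|z|>2N$ and vanishes at infinity. By the Borel--Carath\'eodory inequality in the variable $1/z$, we get $|\log Q(z)|\le C\log n$ for $|z|\ge4N$ in both cases. Cauchy's estimate then gives $|Q'(z)/Q(z)|\le C(\log n)/N$ for $|z|\ge5N$.

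Frobenius's formula \cite[I.7, Example 7]{Mac} states that
\[
\Ch_j(\lambda)=-\frac1{2\pi i\,j}\oint_{|z|=6N}(z)_j\,\frac{\phi_\lambda(z-j)}{\phi_\lambda(z)}\,dz.
\]
The same holds for $\nu$. (If $j>|\nu|$, all residues vanish.) Subtracting,
\[
\Ch_j(\lambda)-\Ch_j(\nu)=-\frac1{2\pi i\,j}\oint_{|z|=6N}(z)_j\,\frac{\phi_\nu(z-j)}{\phi_\nu(z)}\Bigl(\frac{Q(z-j)}{Q(z)}-1\Bigr)dz.
\]
For $j\le N$ and $|z|=6N$ we have
\[
|(z)_j|\le(7N)^j,\qquad\Bigl|\frac{\phi_\nu(z-j)}{\phi_\nu(z)}\Bigr|\le e^{j/4},\qquad
\Bigl|\frac{Q(z-j)}{Q(z)}-1\Bigr|\le\frac{Cj\log n}N\,e^j.
\]
Since $7e^{5/4}<25$, the difference is at most $C(25N)^j\log n$ in modulus. The bound on $\Ch_j(\nu)$ from Lemma~\ref{lem:nu} completes the proof.
\end{proof}

\section{Further study}\label{s:further}

We expect the exact range found for $k\le2$ to be valid in general.

\begin{conj}
For every $k\ge3$, we have $\Delta_k(n,m)\to0$ whenever $m=o(n)$.
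\end{conj}

By Proposition~\ref{prop:crit}, it would suffice to remove the factor $\log n$ from Lemma~\ref{lem:key}. That factor comes from the polynomial losses in \eqref{eq:move} and Lemma~\ref{lem:typ}(iii).

For positive parameters, the limit of $P_n(\bA;\bq)$ exists when all $q_i<1$, when all $q_i=1$, and when all $q_i>1$. Theorem~\ref{thm:main4} shows that it need not exist otherwise, but it does not classify the remaining cases.

\begin{problem}
Let $k\ge3$. Is there any other $\bq\in(0,\infty)^k$ for which $P_n(\bA;\bq)$ converges for every $\bA$?
\end{problem}

\end{document}
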